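# Convergence and Classification of Cyclic Minimal Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Garderen proved that an analytic right Calabi–Yau structure on an analytic $A_\infty$-algebra determines a cyclic analytic minimal model. We strengthen this theorem in two ways. First, we determine exactly when two such models are isomorphic. Second, for smooth and proper algebras we remove every analytic hypothesis: each formal Calabi–Yau structure has a convergent cyclic minimal model, unique up to convergent isomorphism. Any finite collection of objects in a smooth and proper 3-Calabi–Yau category therefore has a canonical convergent potential. Without smoothness, we show that both existence and uniqueness fail, even for algebras with finitely many nonzero products.

## 1. Introduction

### 1.1 Motivation

By a theorem of Kontsevich–Soibelman [KS09], a right Calabi–Yau (CY) structure on an $A_\infty$-algebra with finite dimensional cohomology yields a cyclic minimal model. In dimension three this model supplies the potential used in Donaldson–Thomas theory [KS08]. The potential is a formal series, and it must converge before one can take its sheaf of vanishing cycles.

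For sheaves on projective CY varieties, convergence follows from Hodge theory [Pol01, Tu14, Tod18]. Hua–Keller [HK19] developed the calculus of convergent potentials. Van Garderen [vG23, Theorem 1] then proved a general result for algebras satisfying a bound $\|\mu_n\|\le C^n$, which are called *analytic*. If such an algebra has a finite dimensional unital analytic minimal model, then every analytic right CY structure $\phi$ defines a cyclic analytic minimal model. This model depends only on the class $[\phi]_{\rm an}$ in analytic cyclic cohomology.

This leaves two questions:

- When do two CY structures define the same analytic model?
- Is it necessary to assume that the algebra and the CY structure are analytic? An abstract CY category comes with no norm.

### 1.2 Main results

All algebras are $\mathbb Z$-graded and defined over a separable $\mathbb C$-algebra $\ell$. To an analytic right $d$-CY structure $\phi$ we attach a class $\kappa(\phi)$, which is a linear function of $[\phi]_{\rm an}$. It lies in the cohomology of the analytic cyclic cochains without linear term on the minimal model.

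**Theorem 1** (Theorem 3.3). *Let $A,A'$ be analytic $A_\infty$-algebras with finite dimensional analytic minimal models $H,H'$, and let $\phi,\phi'$ be analytic right $d$-CY structures on them. Then $\phi$ and $\phi'$ have cyclic analytic minimal models. These are isomorphic as cyclic analytic $A_\infty$-algebras if and only if some analytic $A_\infty$-isomorphism $H'\cong H$ identifies $\kappa(\phi')$ with $\kappa(\phi)$.*

This contains [vG23, Theorem 1]. The class $\kappa(\phi)$ retains less information than $[\phi]_{\rm an}$: for example, it vanishes whenever $H$ has no higher products and $d\ge1$. The proof is a Moser argument, as in [KS09, AT22, vG23]. The statement is modelled on the noncommutative Mather–Yau theorems [HZ18, HK19], which concern potentials with finite dimensional Jacobi algebra.

Our main theorem answers the second question for smooth and proper algebras. These are cohomologically unital, have finite dimensional cohomology, and have perfect diagonal bimodule.

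**Theorem 2** (Theorem 4.6). *Let $A$ be any smooth and proper $A_\infty$-algebra.*

1. *$A$ has a minimal model $H$ with analytic products, unique up to analytic isomorphism.*
2. *The map $\mathrm{HC}^{{\rm an},\bullet}_\lambda(H)\to \mathrm{HC}^\bullet_\lambda(H)$ is an isomorphism.*
3. *Every right $d$-CY structure on $A$ has a cyclic minimal model with analytic products. The formal class of the CY structure determines this model up to cyclic analytic isomorphism.*

**Corollary 3** (Corollary 4.7). *The Ext-algebra of a finite collection of objects in a smooth and proper $d$-CY DG category has a canonical cyclic analytic $A_\infty$-structure. For $d=3$ the Ext-quiver has a convergent potential, canonical up to an analytic change of variables.*

The category need not come from a variety, so the corollary applies where no Dolbeault model is available.

### 1.3 Divergent Calabi–Yau structures

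The strongest statement one could hope for is that on every finite dimensional analytic algebra, a formal CY class determines a unique cyclic analytic model. Both halves of this statement are false.

**Theorem 4** (Theorems 5.3 and 5.6). *There are finite dimensional strictly unital minimal $A_\infty$-algebras $H$, with $H^{<0}=0$, $H^0=\mathbb C$ and finitely many nonzero products, of each of the following kinds.*

1. *For any given $d\ge3$, $H$ has a formal right $d$-CY structure, but it has no analytic right CY structure and is not analytically isomorphic to a cyclic algebra.*
2. *$H$ has two analytic right 3-CY structures with the same class in $\mathrm{HC}^{-3}_\lambda(H)$ whose cyclic analytic models are not isomorphic.*

Part (2) also corrects a statement in the literature. In the arXiv version of [vG23], Lemma 4.10(2) and Theorem 4.23(2) assert that equality of formal classes suffices. The argument needs a primitive that is both analytic and a cocycle, and such a primitive may not exist. Theorem 1 of that paper uses analytic classes and is unaffected.

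### 1.4 Structure of the paper

In §2 we describe analytic $A_\infty$-algebras through convergent noncommutative functions. Theorem 1 is proved in §3, Theorem 2 and Corollary 3 in §4, and Theorem 4 in §5. The last two sections are independent of each other.

## 2. Analytic $A_\infty$-algebras

By Morita equivalence we may assume that $\ell$ is a product of copies of $\mathbb C$. Tensor products are over $\ell$ unless indicated, and commutators are graded.

### 2.1 Convergent functions

Let $H$ be a finite dimensional graded $\ell$-bimodule. Choose a basis of $V=H[1]^*$ consisting of homogeneous arrows, which we call *letters*. Paths in these arrows are *words*. For a series of words put
$$\Big\|\sum c_uu\Big\|_r=\sum|c_u|\,r^{\operatorname{length}u}.$$
Let $\mathcal O$ be the graded algebra of series with finite norm for some $r>0$, and let $\mathfrak m$ be its augmentation ideal. A hat denotes the corresponding space of formal series. The *order* of a series is the least length occurring in it.

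A minimal $A_\infty$-structure on $H$ is a derivation $Q$ of $\widehat{\mathcal O}$ of degree one and order at least two, with $Q^2=0$. Morphisms are substitutions without constant term that intertwine the differentials. These are analytic in the sense of [vG23] exactly when they send letters to convergent series. An analytic substitution with invertible linear part has an analytic inverse [vG23, §2.6].

For a derivation $\xi$, let $\xi_n$ be the part sending letters to words of length $n$, and put
$$\|\xi\|_r=\sum_v\|\xi v\|_r,\qquad |\xi|_r=\sum_n n\|\xi_n\|_r .$$
Let $E$ multiply each word by its length. For $r'<r$ we have
$$\|\xi x\|_r\le r^{-1}\|\xi\|_r\|Ex\|_r,\qquad \|Ex\|_{r'}\le\frac r{r-r'}\|x\|_r. \tag{2.1}$$
An adically continuous map between spaces of formal series is *tame* if, for each small $r$, it is bounded from $\|\cdot\|_r$ to some $\|\cdot\|_{r'}$.

### 2.2 Differential forms

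Let $\Omega$ be the convergent tensor algebra on $V\oplus\mathrm dV$, where $\mathrm dv$ has length one and degree $|v|+1$. Extend $Q$ so that it anticommutes with $\mathrm d$. For a derivation $\xi$ of degree zero, the contraction $\iota_\xi$ satisfies
$$[\mathrm d,\iota_\xi]=L_\xi,\qquad [Q,\iota_\xi]=\iota_{[Q,\xi]}.$$

Let $\Omega^p_\natural$ be the space of $p$-forms of positive length modulo graded commutators, taken in each length, with the quotient norms. Put $Y=\Omega^0_\natural$. This is Connes' complex:
$$\mathrm H^{j+1}(Y,Q)=\mathrm{HC}^{{\rm an},j}_\lambda(H),\qquad \mathrm H^{j+1}(\widehat Y,Q)=\mathrm{HC}^{j}_\lambda(H).$$
The complex $(\Omega_\natural^\bullet,\mathrm d)$ is contracted by $\iota_EE^{-1}$.

Let $\mathfrak m^\ell\subset\mathfrak m$ consist of the series of closed paths, and put $\mathsf b(a\,\mathrm dv)=(-1)^{|a|}[a,v]$. Then $\mathsf b$ anticommutes with $Q$, and the sequence
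$$0\to Y\xrightarrow{\ \mathrm d\ }\Omega^1_\natural\xrightarrow{\ \mathsf b\ }\mathfrak m^\ell\to Y\to0 \tag{2.2}$$
is exact. Indeed, in length $n$ the maps $\mathrm d$ and $\mathsf b$ are the norm map and $1-\lambda$, where $\lambda$ is the signed rotation. The usual splittings have norms polynomial in $n$.

### 2.3 Flows and contractions

**Lemma 2.1.** *Let $\xi_t$, $t\in[0,1]$, be derivations of degree zero and positive order, continuous in $t$ for some norm $\|\cdot\|_r$. Then the equation $\dot g_t=g_t\xi_t$, $g_0=\mathrm{id}$, is solved by analytic automorphisms.*

*Proof.* The tuple $x=(g_tv)_v$ must satisfy $\dot x=\xi_t(x)$. We solve this in the Banach algebra with norm $\|\cdot\|_{r'}$. On the ball $\max_v\|x_v\|_{r'}\le r/2$, the right side has a Lipschitz constant $L$ independent of $r'$, and it vanishes at zero. So the solution exists on $[0,1]$ when $r'<re^{-L}/2$. Its linear part solves a linear differential equation and is invertible. ∎

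**Lemma 2.2.** *Suppose $(H,\mu_2)$ has a unit. There is a right linear map $s\colon\widehat{\mathfrak m}\to\widehat{\mathcal O}$, lowering length by one, such that $[Q,s]=1+T$ with $T$ right linear and raising length. If $Q$ is analytic, then $\|T\|_r=O(r)$. In particular $\widehat{\mathfrak m}^\ell$ is acyclic, and so is $\mathfrak m^\ell$ when $Q$ is analytic.*

*Proof.* Let $s$ evaluate the first letter on the unit. Then $[Q,s](vu)=s(Qv)u$ for a letter $v$ and a word $u$. With the appropriate sign for $s$, the unit axiom gives $s(Q_2v)=v$. The remaining terms define $T$, and $1+T$ is inverted by a geometric series. ∎

**Lemma 2.3.** *Consider a complex of series of positive order with a tame differential $\partial$. Suppose a length preserving tame operator $\sigma$ satisfies $[\partial,\sigma]=E+T$, where $T$ raises length and $\|Tx\|_r\le Cr\|Ex\|_r$ for small $r$. Then $\sigma(E+T)^{-1}$ is a tame contracting homotopy.*

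*Proof.* The operator $E+T$ commutes with $\partial$. Its inverse is $E^{-1}\sum_j(-TE^{-1})^j$, which converges adically and in norm for small $r$. ∎

## 3. Cyclic structures and analytic Calabi–Yau structures

In this section $H$ is finite dimensional, minimal and analytic. The definitions also have evident formal versions.

### 3.1 The class $\kappa$

Let $\phi\in Y$ be a cocycle of degree $1-d$, and lift it to $\tilde\phi\in\mathfrak m^\ell$. By (2.2) we can write $Q\tilde\phi=\mathsf b\alpha$ with $\alpha$ of order at least two. The form $\omega_\phi=\mathrm d\alpha$ is closed under both $\mathrm d$ and $Q$.

The resulting map $[\phi]\mapsto[\omega_\phi]$, with values in the $Q$-cohomology of $\mathrm d$-closed 2-forms, is a connecting homomorphism for (2.2). By Lemma 2.2 it is an isomorphism when $(H,\mu_2)$ has a unit. Up to sign, this is the correspondence used in [vG23, §4.3].

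A 2-form is *nondegenerate* if its part of length two is a nondegenerate pairing. For $\omega_\phi$ this pairing is, up to sign, the linear term of $\phi$ composed with $\mu_2$. So $\omega_\phi$ is nondegenerate exactly when $\phi$ is a right $d$-CY structure.

A *cyclic structure* is a nondegenerate $Q$-closed 2-form of length two. A *cyclic model* of $\phi$ is a cyclic minimal algebra, together with an isomorphism to $H$ under which the class of its cyclic structure is $[\omega_\phi]$.

**Definition 3.1.** Let $\omega$ be a 2-form closed under $\mathrm d$ and $Q$. Write
$$\omega=\mathrm d\alpha,\qquad Q\alpha=\mathrm dw,$$
with $\alpha$ of order at least two. Define $\kappa(\omega)=[w]\in\mathrm H(Y^{\ge2},Q)$, where $Y^{\geq 2}$ is the part of order at least two. For a cyclic cocycle $\phi$, put $\kappa(\phi)=\kappa(\omega_\phi)$.

Here $w$ exists because $\mathrm dQ\alpha=0$, and $Qw=0$ because $\mathrm d$ is injective on $Y$. Adding $\mathrm df$ to $\alpha$, with $f\in Y^{\ge2}$, subtracts $Qf$ from $w$. Adding a $Q$-exact form to $\alpha$ leaves $w$ unchanged. Thus $\kappa(\omega)$ depends only on $[\omega]$. It is linear, and natural under analytic morphisms of minimal algebras.

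### 3.2 The classification

**Lemma 3.2.** *Let $\omega_0,\omega_1$ be nondegenerate $\mathrm d$-closed analytic 2-forms of the same degree. Write $\omega_1-\omega_0=\mathrm d\beta$ with $\beta$ analytic of order at least two. Then there is an analytic automorphism $g$ of $\mathcal O$ with $g\omega_1=\omega_0$. If $Q\omega_0=Q\beta=0$, then $g$ can be chosen to commute with $Q$.*

*Proof.* The form $\omega_0+z\,\mathrm d\beta$ is degenerate for only finitely many $z\in\mathbb C$. Choose a smooth path $z(t)$ from $0$ to $1$ avoiding these values, and put $\omega_t=\omega_0+z(t)\mathrm d\beta$.

Consider the map $\xi\mapsto\iota_\xi\omega_t$ from derivations to $\Omega^1_\natural$. The length two part of $\omega_t$ gives an isomorphism whose inverse has norm $O(r^{-1})$. The remaining part has norm $O(r^2)$. Both bounds are uniform in $t$. Hence
$$\iota_{\xi_t}\omega_t=-\dot z(t)\beta$$
has a unique solution, continuous in $t$ for small $r$. It has degree zero and positive order. The flow of Lemma 2.1 satisfies
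$$\tfrac{\partial}{\partial t}(g_t\omega_t)=g_t(\mathrm d\iota_{\xi_t}\omega_t+\dot z\,\mathrm d\beta)=0,$$
so we take $g=g_1$.

If $Q\omega_0=Q\beta=0$, applying $Q$ to the equation for $\xi_t$ gives $\iota_{[Q,\xi_t]}\omega_t=0$. Then $[Q,\xi_t]=0$, so $g_tQg_t^{-1}$ is constant. ∎

A cocycle on an analytic algebra $A$ pulls back to its analytic minimal model. We define its class $\kappa$ and its cyclic models through this pullback.

**Theorem 3.3.** *The assertions of Theorem 1 hold.*

*Proof.* Apply Lemma 3.2 with $\omega_1=\omega_\phi$ and with $\omega_0$ its part of length two. The analytic differential $gQg^{-1}$ annihilates $\omega_0$. This gives a cyclic analytic model.

A cyclic isomorphism of models preserves $\kappa$, so the stated condition is necessary.

Conversely, suppose the condition holds. Transport both cyclic structures to $H$, obtaining nondegenerate forms $\omega_i=\mathrm d\alpha_i$ with
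$$Q\alpha_i=\mathrm dw_i,\qquad w_1-w_0=Qf,\qquad f\in Y^{\ge2}.$$
Then $\beta=\alpha_1-\alpha_0+\mathrm df$ satisfies $Q\beta=0$ and $\mathrm d\beta=\omega_1-\omega_0$. Lemma 3.2 supplies the required isomorphism. ∎

An analytic quasi-isomorphism $A'\to A$ induces an analytic isomorphism of minimal models, compatibly with pullback of analytic classes [vG23, §§2.6, 3.4]. So the theorem also recovers the invariance under quasi-isomorphisms in [vG23, Theorem 1].

**Example 3.4.** Suppose $Q=Q_2$ and $d\ge1$. The derivation $N$ given by length minus degree commutes with $Q$. Hence
$$Nw=\iota_N\mathrm dw=-Q\iota_N\alpha .$$
The series $w$ has degree $3-d$ and order at least three, so $N$ multiplies its part of length $n$ by $n-3+d\ge1$. Dividing termwise gives $\kappa=0$. All analytic right $d$-CY structures on $H$ therefore have isomorphic cyclic models. This extends the computation for point sheaves in [vG23, Proposition 6].

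## 4. Smooth $A_\infty$-algebras

In this section $H$ is a minimal smooth and proper $A_\infty$-algebra. Its differential $Q$ is not yet assumed to be analytic.

### 4.1 A homotopy with polynomial coefficients

Dualising the bar construction sends a finite dimensional $A_\infty$-bimodule $N$ to a DG $\widehat{\mathcal O}$-bimodule
$$\mathcal N=\widehat{\mathcal O}\,\widehat\otimes\,N[1]^*\,\widehat\otimes\,\widehat{\mathcal O}.$$
It identifies pre-morphisms with continuous bimodule maps in the opposite direction.

Up to shift, $H$ corresponds to the bimodule of 1-forms, and $H^*$ to the bimodule of double derivations. Their commutator quotients $\mathcal N_\natural$ are $\widehat\Omega^1_\natural$ and the space of derivations, respectively. Fix either of these two bimodules.

Any degree one derivation $P$ acts on $\mathcal N$ by a Lie derivative $\delta_P$, which is linear in $P$. The differential of $\mathcal N$ is $\delta_Q$. Lengths in $\mathcal N$ count the letters in the two factors $\widehat{\mathcal O}$. The commutator quotient of the bimodule $\mathcal N\widehat{\mathfrak m}^m$ is the part $F^m\subset\mathcal N_\natural$ of order at least $m$.

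**Lemma 4.1.** *For some $m\ge1$ there is a bimodule map $h\colon\mathcal N\widehat{\mathfrak m}^m\to\mathcal N$ of degree $-1$, taking polynomial values on the generators, such that $[\delta_Q,h]-1$ raises length.*

*Proof.* We first show that the inclusion $\mathcal N\widehat{\mathfrak m}^m\to\mathcal N$ is null-homotopic for some $m$. This is the usual ghost lemma argument. The inclusion is the $m$-th iterate of the natural transformation $\mathcal N\widehat{\mathfrak m}\to\mathcal N$ of exact functors.

The free bimodule $H\otimes_{\mathbb C}H$ corresponds to a shift of $\widehat{\mathfrak m}\,\widehat\otimes_{\mathbb C}\,\widehat{\mathfrak m}$. On it the transformation is null-homotopic, by the map $s(1+T)^{-1}$ of Lemma 2.2 in the second factor. If the $i$-th and $j$-th iterates vanish on the outer terms of an exact triangle, then the $(i+j)$-th vanishes on the middle term. Vanishing also passes to retracts. So some iterate vanishes on each perfect bimodule.

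Both $H$ and $H^*$ are perfect, because proper modules over the smooth algebra $H\otimes_{\mathbb C} H^{\rm op}$ are perfect [TV07]. Since quasi-isomorphisms of $A_\infty$-bimodules are homotopy equivalences, we obtain a formal null-homotopy $\hat h$.

Define $h$ by discarding the terms of length greater than $m$ from the values of $\hat h$ on the generators. Then $[\delta_Q,h]-1=[\delta_Q,h-\hat h]$ raises length. ∎

Let $P_*$ be the part of $Q$ of length at most $m+2$. For a degree one derivation $P$ with the same truncation, put
$$U_P=[\delta_P,h]=1+T_P .$$
We do not assume $P^2=0$.

**Lemma 4.2.** *The operator $T_P$ raises length on $F^m$. There are constants $C$ and $r_*\le\frac12$ such that, for $r\le r_*$,*
$$\|h\|_r\le Cr^{-m},\qquad\text{and}\qquad |P-P_*|_r\le r^{m+2}\ \Longrightarrow\ \|T_P\|_r\le\tfrac12 .$$

*Proof.* The first claim follows from $T_P=T_Q+[\delta_{P-Q},h]$.

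By the Leibniz rule, $[\delta_p,h]$ is a bimodule map for every $p$. The norms of bimodule maps can be estimated on the finitely many generators, which have length $m$. This gives
$$\|h\|_r\le Cr^{-m},\qquad \|[\delta_p,h]\|_r\le Cr^{-m-1}|p|_r .$$
The map $T_{P_*}$ has polynomial coefficients and raises length, so $\|T_{P_*}\|_r\le Cr$. Taking $p=P-P_*$ yields $\|T_P\|_r\le2Cr$. ∎

### 4.2 Analytic minimal models

We apply these lemmas to derivations, where $\delta_P=[P,-]$.

**Proposition 4.3.** *The following hold for all sufficiently large $n$.*

1. *Some analytic $A_\infty$-structure agrees with $Q$ in lengths less than $n$.*
2. *Any two $A_\infty$-structures $Q',Q''$ that agree with $Q$ in lengths less than $n$ are conjugate by an automorphism that agrees with the identity in lengths less than $n-2m$. It can be chosen analytic if $Q'$ and $Q''$ are analytic.*

*Proof.* We use a Newton iteration, of the kind familiar from normal forms of vector fields. Start with a degree one derivation $P_0$ that agrees with $Q$ in lengths less than $n$, and set
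$$P_{k+1}=P_k+q_k,\qquad q_k=-hU_{P_k}^{-1}(P_k^2).$$

*Formal convergence.* Drop the index $k$, and suppose $R=P^2$ has order at least $\nu$. We have $\delta R=0$, $\delta^2=[R,-]$ and $[\delta,U]=[\delta^2,h]$. Therefore
$$(P+q)^2=R+\delta q+q^2=-hU^{-1}[\delta^2,h]U^{-1}R+q^2 .$$
This has order at least $2\nu-2m-1$.

For large $n$, it follows that $P_k^2$ has order at least $n_k=(3/2)^kn$. Moreover $q_k$ has order at least $n_k-m\ge n_k/2\geq m+3$. The limit $P_\infty$ has square zero and agrees with $Q$ in lengths less than $n-m$. If $P_0^2=0$, then $P_\infty=P_0$.

*Convergence in norm.* Suppose $P_0$ is analytic. Choose $r_0\le r_*$ with $|P_0-P_*|_{r_0}\le\frac12r_0^{m+2}$, and put
$$r_{k+1}=r_k^{\,1+1/\sqrt{n_k}} .$$
These radii have a positive limit, and $r_{k+1}\ge r_k^2$. We show by induction that $|P_k-P_*|_{r_k}\le r_k^{m+2}$.

Given this bound, (2.1) and Lemma 4.2 yield $\|q_k\|_{r_k}\le Cr_k^{-m}$, with $C$ independent of $n$, $k$ and $P_0$. Since $q_k$ has order at least $n_k/2$,
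$$r_{k+1}^{-m-2}|q_k|_{r_{k+1}}\le Cr_k^{-3m-4}\sup_{j\ge n_k/2}j\,r_k^{\,j/\sqrt{n_k}}\le Cn_k\,2^{\,3m+4-\sqrt{n_k}/2}.$$
For large $n$ the sum of the right sides over all $k$ is at most $\frac12$. If $p$ has order greater than $m+2$, then $r^{-m-2}|p|_r$ is nondecreasing in $r$. This completes the induction, so $P_\infty$ is analytic.

Taking for $P_0$ a sufficiently long truncation of $Q$ proves (1).

*Conjugacy.* Apply the iteration to $P_0=Q'+t(Q''-Q')$. We obtain square zero derivations $Q_t$ joining $Q'$ to $Q''$, with each coefficient polynomial in $t$. In the analytic case the estimates are uniform on the disc $|t|\le2$. Thus $Q_t$ is holomorphic in $t$ with respect to some norm $|\cdot|_r$.

Now $\delta_{Q_t}\dot Q_t=0$, and $U_{Q_t}$ commutes with $\delta_{Q_t}$. Hence
$$\xi_t=hU_{Q_t}^{-1}\dot Q_t\qquad\text{satisfies}\qquad [Q_t,\xi_t]=\dot Q_t .$$
It has order at least $n-2m$. Its flow $g_t$ exists formally, and it is analytic in the analytic case by Lemma 2.1. The derivative of $g_tQ_tg_t^{-1}$ vanishes, which proves (2). ∎

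### 4.3 Analytic cyclic cohomology

From now on $Q$ is analytic. The homotopy $h$ does not preserve cyclic cochains, and correcting it produces factorial growth. We show that this growth is cancelled by the factorials in the Hochschild–Kostant–Rosenberg map. A related balance underlies Khalkhali's comparison of entire and periodic cyclic cohomology [Kha94].

We use the $X$-complex of Cuntz–Quillen [CQ95] as a mixed complex:
$$X=\mathfrak m^\ell\oplus\Omega^1_\natural,\qquad \partial=Q+\mathsf b,\qquad \mathsf B=\mathrm d\colon\mathfrak m^\ell\to\Omega^1_\natural .$$
Degrees in $\Omega^1_\natural$ are lowered by two, so that $\partial$ has degree $1$ and $\mathsf B$ has degree $-1$.

Let $u$ be a variable of degree two. Give the space $\widehat X[[u]]$, formed degree by degree, the differential $\partial+u\mathsf B$. Let $X\{u\}$ consist of the series $\sum u^kx_k$ such that
$$\|x_k\|_r\le C^{k+1}k!\qquad\text{for some } r,C \text{ and all } k. \tag{4.1}$$
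Tame maps preserve this condition. In particular $X\{u\}$ is a subcomplex.

**Lemma 4.4.** *The complex $\widehat X[[u]]/X\{u\}$ is acyclic.*

*Proof.* Take $m$ and $h$ from Lemma 4.1 for the bimodule of 1-forms. Define $\mathsf h=s\oplus h$ on words of total length greater than $m$, and $\mathsf h=0$ on shorter words.

Let $U$ equal $[\partial,\mathsf h]$ on the long words and the identity on the short ones. It is triangular with respect to $\mathfrak m^\ell\subset X$, with bounded off-diagonal entry. By Lemmas 2.2 and 4.2, $U$ is invertible both formally and for every small norm $\|\cdot\|_r$.

The difference $\pi=U-[\partial,\mathsf h]$ kills long words and sends short words to convergent series. In a homogeneous series $\sum u^kx_k$, the degrees of the $x_k$ tend to $-\infty$. Only finitely many $x_k$ can therefore contain short words. So $\pi$ maps $\widehat X[[u]]$ into $X\{u\}$, and on the quotient
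$$[\partial+u\mathsf B,\mathsf h]=U+u[\mathsf B,\mathsf h].$$

On $\widehat X[[u]]$ the right side has the inverse $\sum_j(-u)^j(U^{-1}[\mathsf B,\mathsf h])^jU^{-1}$. Divide $[r/2,r]$ into $j$ equal steps and apply (2.1) to each occurrence of $\mathsf B$. The coefficient of $u^j$ then has norm at most $C^{j+1}j^j$ from radius $r$ to radius $r/2$. Since $j^j\le e^jj!$ and $j!\,k!\le(j+k)!$, the inverse preserves (4.1).

The quotient therefore has an invertible null-homotopic endomorphism, and it is acyclic. ∎

The next lemma does not use smoothness.

**Lemma 4.5.** *Up to shift, $\widehat Y/Y$ is a homotopy retract of $\widehat X[[u]]/X\{u\}$.*

*Proof.* Let $\mathsf C$ be the normalised Hochschild chain complex of the DG algebra $\mathcal O$ over $\ell$, in positive length. We norm it by total length. It is a mixed complex, with $\partial=Q+\mathsf b$ and Connes' operator $\mathsf B$. There is a tame map of mixed complexes $\mathsf C\to X$, given by $a_0\mapsto a_0$ and $a_0\otimes a_1\mapsto a_0\,\mathrm da_1$, and by zero on longer tensors.

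*Step 1: making $\mathsf B$ act freely.* Both complexes have the form $M=M'\oplus M''$. For $X$ these are the two given summands. For $\mathsf C$ they are spanned by the tensors with $a_0\in\mathfrak m$ and with $a_0=1$.

In each case $M'$ and $M''$ are copies of one space. This space carries a signed rotation $\lambda$, of letters or of tensor factors, whose order is at most the length. The summand $M'$ is closed under $\partial$. The component $M''\to M'$ of $\partial$ is $1-\lambda$, and $\mathsf B\colon M'\to M''$ is the norm map.

Put $D=(1-\lambda)M''$. On $D$, the inverse of $1-\lambda$ has norm at most the length. Hence there is a decomposition with tame projections
$$M=(M')^\lambda\oplus(M'')^\lambda\oplus D\oplus\partial D .$$
The operator $\mathsf B$ kills $D\oplus\partial D$. The quotient $\overline M=M/(D\oplus\partial D)$ is thus a mixed complex, and it is free over $\mathbb C[\mathsf B]/\mathsf B^2$ with tame splitting. Moreover
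$$\overline M/\mathsf B\overline M=M'/(1-\lambda)M' .$$
For $X$ this is $Y$. For $\mathsf C$ it is Connes' chain complex $Z$ of $\mathfrak m$. The map $\mathsf C\to X$ kills $D$, so it descends to $\overline{\mathsf C}\to\overline X$.

*Step 2: a homotopy inverse.* The complex $Z$ is spanned by cyclic words with a nonempty set of cuts between letters, each cut being odd. The cone of $Z\to Y$ allows the empty set of cuts as well. Its differential is $Q+\mathsf b$, where $\mathsf b$ is the sum over all ways of removing a cut.

Let $\sigma$ be the sum over all ways of adding a cut. A cyclic word has as many gaps as letters, so $[\mathsf b,\sigma]=E$. The operator $[Q,\sigma]$ replaces one letter $v$ by $Qv$ with an interior cut. Hence
$$\|[Q,\sigma]x\|_r\le r^{-1}|Q|_r\|Ex\|_r .$$
By Lemma 2.3 the cone has a tame contraction $k$.

By freeness, $k$ lifts to an operator $\tilde k$ on the cone of $\overline{\mathsf C}\to\overline X$ that anticommutes with $\mathsf B$. Then $[\partial,\tilde k]=1+\nu$, where $\nu$ commutes with $\partial$ and $\mathsf B$ and takes values in the image of $\mathsf B$. So $\nu^2=0$, and $\tilde k(1-\nu)$ is a contraction anticommuting with $\mathsf B$.

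Its components give a tame map of mixed complexes $i\colon\overline X\to\overline{\mathsf C}$. The induced composite $e\colon Y\to Z\to Y$ is homotopic to the identity by a tame homotopy.

*Step 3: cancelling the factorials.* Define
$$\chi(u^k\,a_0\otimes\cdots\otimes a_p)=\begin{cases}\frac1{p!}\,a_0\,\mathrm da_1\cdots\mathrm da_p\in\widehat\Omega^p_\natural& p=k+1,\\ 0&\text{otherwise.}\end{cases}$$
The map $a_0\otimes\cdots\otimes a_p\mapsto \frac1{p!}a_0\,\mathrm da_1\cdots\mathrm da_p$ kills $D$ and the image of $\mathsf b$. It commutes with $Q$ and takes $\mathsf B$ to $\mathrm d$. Therefore $\chi i$ is a chain map
$$\widehat X[[u]]\to(\widehat\Omega^{\ge1}_\natural,\ Q+\mathrm d).$$

If $\sum u^kx_k$ satisfies (4.1), then $\|\chi(u^kx_k)\|_{r/2}\le C^{k+1}$, and $\chi(u^kx_k)$ has order at least $k+1$. The sum over $k$ converges at a smaller radius. So $\chi i$ sends $X\{u\}$ to convergent forms.

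*Step 4: returning to functions.* On $\Omega_\natural$ we have $[Q+\mathrm d,\iota_E]=E+\iota_{[Q,E]}$. Lemma 2.3 gives a tame contraction $\mathsf t$, which vanishes on $Y$. Consequently $\mathsf t\,\mathrm dy=y$ for $y\in\widehat Y$.

Let $\Phi$ be $\mathsf t\chi i$ followed by the projection to 0-forms. Then
$$\widehat Y\xrightarrow{\ \mathrm d\ }\widehat X[[u]]\xrightarrow{\ \Phi\ }\widehat Y$$
are odd chain maps. They send $Y$ to $X\{u\}$ and $X\{u\}$ to $Y$. Since $i$ commutes with $\mathsf B$, we have $\chi i(\mathrm dy)=\mathrm d(ey)$. The composite is therefore $e$, which is homotopic to the identity on $\widehat Y/Y$. ∎

### 4.4 Cyclic minimal models

**Theorem 4.6.** *The assertions of Theorem 2 hold.*

*Proof.* (1) Apply Proposition 4.3 to any minimal model of $A$. It produces an analytic structure that is formally isomorphic to the given one.

Let $f$ be a formal isomorphism between two analytic structures, with $fQ'f^{-1}=Q$. A long truncation $f_n$ of $f$ is an invertible analytic substitution. The differential $f_nQ'f_n^{-1}$ is analytic and agrees with $Q$ to high order. By Proposition 4.3(2), there are analytic isomorphisms that agree with $f$ to any prescribed order.

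(2) Lemmas 4.4 and 4.5 show that $\widehat Y/Y$ is acyclic.

(3) By (2), the given CY class has an analytic representative on $H$. This representative is nondegenerate, because coboundaries have no linear term. Theorem 3.3 now gives a cyclic analytic model.

Suppose we have two such models. By §3.1 their cyclic structures come from analytic cocycles $\phi,\phi'$. Some formal isomorphism $f$ between the models satisfies $[f^*\phi']=[\phi]$ in formal cohomology.

The total Hochschild homology of a smooth and proper algebra is finite dimensional [KS09], hence so is each cyclic homology group. A cyclic cocycle of the given degree and of sufficiently high order vanishes on cycles representing a basis of that group. It is therefore exact.

By the proof of (1) we may thus take $f$ to be analytic. Part (2) then gives $[f^*\phi']_{\rm an}=[\phi]_{\rm an}$, and Theorem 3.3 applies. ∎

**Corollary 4.7.** *The assertions of Corollary 3 hold.*

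*Proof.* Let $\mathcal E_1,\dots,\mathcal E_k$ be the objects, and let $\mathcal G$ be a split generator of the perfect derived category. The derived endomorphism algebra of $\mathcal G\oplus\bigoplus_i\mathcal E_i$ is smooth, proper and $d$-CY, and it is defined over $\ell=\mathbb C^{k+1}$. Restrict its cyclic analytic model to the vertices $\mathcal E_i$.

Isomorphisms over $\ell$ restrict to these vertices, so the result does not depend on the model. For a second generator $\mathcal G'$, a model for $\mathcal G\oplus\mathcal G'\oplus\bigoplus_i\mathcal E_i$ restricts to models for both choices. So the result does not depend on the generator either.

For $d=3$, the coefficients of the potential are obtained by pairing the products with elements of $\mathrm{Ext}^1$, so the potential converges. A cyclic isomorphism identifies potentials through its induced substitution [Kaj07], which is analytic here. ∎

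## 5. Divergent Calabi–Yau structures

In this section $\ell=\mathbb C$. Both examples rest on an element that vanishes in a formal quotient algebra but is detected by an analytic trace.

### 5.1 A formally trivial element

Consider letters $z,x,a,b_1,\dots,b_k$ of degree zero and the relations
$$ax,\qquad zx-xz-z^3,\qquad xb_i-zb_i+2z^2b_i. \tag{5.1}$$
For each relation adjoin a letter of degree $-1$ whose differential is that relation.

**Lemma 5.1.** *There are formal series $\hat\gamma_i$ of degree $-1$ with $Q\hat\gamma_i=azb_i$.*

*Proof.* Modulo the relations, $xz^j=z^jx-jz^{j+2}$. Hence
$$0=axz^jb_i=az^{j+1}b_i-(j+2)az^{j+2}b_i .$$
This computation expresses the right side as the differential of a polynomial of order at least $j+1$. Multiply by $(j+1)!$ and sum over $j\ge0$. The sum telescopes to $azb_i$. ∎

The relations have a representation on $\mathbb C\oplus C[0,1]$. For $f\in C[0,1]$ put
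$$(zf)(t)=\int_0^tf,\qquad (xf)(t)=(1-t)\int_0^tf,\qquad af=f(1)\in\mathbb C .$$
Let these three operators kill the summand $\mathbb C$. Let $b$ send $\mathbb C$ to the constant functions and kill $C[0,1]$. Then (5.1) holds with $b_i=b$, because $[t,z]=z^2$ and $xb(1)=t-t^2$. Moreover $e=azb$ is the projection onto $\mathbb C$.

Let $\Lambda$ be a finite dimensional commutative local algebra, and consider any finite alphabet containing $z,x,a,b_i$. Let $\rho$ send $z,x,a$ to the operators above, $b_i$ to $\eta_ib$, and each other letter $v$ to $\eta_ve$. Here the $\eta$'s lie in the maximal ideal of $\Lambda$.

For a word $u$, put $\tau(u)=0$ if $u$ involves only $z$ and $x$. Otherwise $\rho(u)$ is a $\Lambda$-multiple of an operator of rank at most one, and we put $\tau(u)=\operatorname{Tr}\rho(u)\in\Lambda$.

**Lemma 5.2.** *The functional $\tau$ is bounded for every norm $\|\cdot\|_r$. It satisfies $\tau(uu')=\tau(u'u)$ and vanishes on the ideal generated by (5.1).*

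*Proof.* Suppose $\rho(u)\ne0$. Nilpotence bounds the number of letters of $u$ other than $z,x,a$. Any two letters $a$ are separated by some $b_i$, so their number is bounded as well. A block of $j$ letters $z,x$ has operator norm at most $1/j!$. Thus $\|\tau(u)\|\le C^n/n!$ for words of length $n$, which gives boundedness.

Cyclicity is clear. In the product of a relation with two words, either every monomial involves only $z$ and $x$, or none does. In the first case $\tau$ vanishes by definition. In the second it is the trace of the zero operator. ∎

### 5.2 Failure of existence

Take generators $v$ of degree zero and polynomial relations $r_j$ of order at least two. The DG algebra $\Pi=\mathbb C\langle v,\varrho_j\rangle$ with $Q\varrho_j=r_j$ defines a minimal $A_\infty$-algebra in degrees one and two. Let $B$ be obtained from it by adjoining a unit.

The trivial extension $B\oplus B^*[-d]$ has the letters $v,\varrho_j$ and further letters $\theta,v^*,\varrho_j^*,\theta^*$ of degrees $1,\ 2-d,\ 3-d,\ 1-d$. Its differential is $Q\theta=-\theta^2$, and $Q=\overline Q-[\theta,-]$ on the other letters. Here $\overline Q$ is Ginzburg's differential [Gin06]. It kills $v$ and $\varrho_j^*$, and
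$$\overline Q\varrho_j=r_j,\qquad \overline Qv^*=\pm\,\partial_v\sum_jr_j\varrho_j^*,\qquad \overline Q\theta^*=\sum\pm[v,v^*]+\sum\pm[\varrho_j,\varrho_j^*],$$
where $\partial_v$ is the cyclic derivative.

The cocycle $\theta^*$ is a right $d$-CY structure. For $d\ge3$ the algebra is nonnegatively graded, and its degree zero part is $\mathbb C$.

**Theorem 5.3.** *Theorem 4(1) holds, with an algebra of dimension $18$.*

*Proof.* Apply the construction to (5.1) with $k=1$, together with one additional generator $y$ that occurs in no relation. Change the differential on a single letter:
$$\overline Q'\theta^*=\overline Q\theta^*+azb_1y^* .$$
We have $\overline Qy^*=0$, and $\theta^*$ occurs in no value of $\overline Q$. So $\overline Q'$ has square zero, and it defines a strictly unital algebra $H$ with differential $Q'$.

By Lemma 5.1,
$$\overline Q'(\theta^*-\hat\gamma_1y^*)=\overline Q\theta^* .$$
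Thus $H$ is formally isomorphic to the trivial extension, and it has a formal right $d$-CY structure.

Now take $\Lambda=\mathbb C[\eta,\eta']/(\eta^2,\eta'^2)$, with $\eta_1=\eta$, $\eta_{y^*}=\eta'$, and all other $\eta_v$ zero. A word on which $\tau$ is nonzero contains at most one letter of nonzero degree. So $\tau$ descends to $Y$.

For a letter $v\ne\theta^*$ and words $u,u'$, Lemma 5.2 gives $\tau(u(Q'v)u')=0$. For the remaining letter,
$$\tau\big(u(Q'\theta^*)u'\big)=\eta\eta'\operatorname{Tr}\big(\rho(u'u)e\big).$$
This vanishes unless $u'u$ is empty. Indeed, $z,x,a$ annihilate the image of $e$, and every other letter contributes a factor from the maximal ideal. Hence every analytic $\phi\in Y$ satisfies
$$\tau(Q'\phi)=\eta\eta'\cdot(\text{coefficient of the word }\theta^*\text{ in }\phi).$$

For a cocycle this coefficient must be zero. The vector dual to $\theta^*$ spans an ideal of $(H,\mu_2)$, so every analytic cocycle is degenerate. An analytic isomorphism with a cyclic algebra would produce a nondegenerate analytic cocycle, by §3.1. ∎

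### 5.3 Failure of uniqueness

We need a nonzero function on an Artinian scheme whose differential vanishes to high order. This is a strong form of the failure of the Poincaré lemma on singular spaces, studied by Reiffen [Rei67].

We use two classical descriptions of cyclic homology in characteristic zero.

- **Feigin–Tsygan** [FT85, CGG92]. Let $\Lambda=\mathcal R/J$, with $\mathcal R$ smooth commutative and $J$ generated by a regular sequence. Then $\ker(\mathrm d\colon\mathcal R/J^{k+1}\to\Omega^1_{\mathcal R}/J^k\Omega^1_{\mathcal R})$ is a direct summand of $\mathrm{HC}_{2k}(\Lambda)$.
- **Quillen** [Qui89, CQ95]. Let $\Lambda=F/I$, with $F$ free associative. Then $\mathrm{HC}_{2k}(\Lambda)$ is the space of elements of $F/(I^{k+1}+[F,F])$ whose cyclic derivatives lie in $I^k$.

In both descriptions the iterated periodicity operator $S^k$ is, up to a nonzero scalar, the projection to $\Lambda/[\Lambda,\Lambda]$.

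**Lemma 5.4.** *Let $F=\mathbb C\langle y_1,\dots,y_6\rangle$. There are an ideal $I\subset(y)^2$ and an element $w\in(y)$ such that $\Lambda=F/I$ is finite dimensional, commutative and local, $w\notin I$, and every cyclic derivative of $w$ lies in $I^3$.*

*Proof.* In commuting variables put
$$p=y_1\cdots y_6,\qquad g_i=y_i^5-p,\qquad \mathcal R=\mathbb C[y][(1-p)^{-1}],\qquad J=(g_1,\dots,g_6).$$
On the zero locus of $J$ we have $p^5=p^6$, so this locus is the origin. Thus $\Lambda=\mathcal R/J$ is a local Artinian complete intersection. The initial forms $y_i^5$ form a regular sequence, so $\operatorname{gr}\Lambda=\mathbb C[y]/(y_i^5)$. In particular $p^4\ne0$ in $\Lambda$.

Put $u_i=g_i/p$. For every polynomial $P$ in the $u_i$,
$$y_j\partial_{y_j}\big(p^4P\big)=p^4L_jP,\qquad L_j=4+\sum_i(5\delta_{ij}-1)(1+u_i)\partial_{u_i}.$$
The operator $L_j$ kills $\prod_i(1+u_i)^4$. Let $P$ be the part of this product of degree at most three. Then $L_jP$ has degree at most three and has no terms of degree less than three, so it is a homogeneous cubic.

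The polynomial $f=p^4P(u)$ therefore satisfies
$$f\equiv p^4 \pmod J,\qquad \partial_{y_j}f=(p/y_j)\,(L_jP)(g_1,\dots,g_6)\in J^3 .$$
By the first description, $p^4$ lies in the image of $S^3$. The second description, applied to $I=\ker(F\to\Lambda)$, gives the required lift $w$ of $p^4$. ∎

The ideal $I$ has finite codimension, so it has finitely many generators $r_j$. Let $R=F\langle\varrho_j\rangle$ with $Q\varrho_j=r_j$.

**Lemma 5.5.** *There is a polynomial cyclic cocycle $c\in R^{-2}$, lying in the ideal generated by the $y_i$, with $\kappa(c)=[w]$.*

*Proof.* Choose $\alpha_i\in I^2R^{-1}$ with $Q\alpha_i=\partial_{y_i}w$, and put $\alpha=\sum\alpha_i\,\mathrm dy_i$. Then $Q\alpha=\mathrm dw$. Hence $\mathsf b\alpha=\sum[y_i,\alpha_i]$ is a cocycle in $I^2R^{-1}$.

Right ideals of a free algebra are free, so $I^2$ has a basis $(e_k)$ as a right $F$-module. Write $\mathsf b\alpha=\sum e_k\sigma_k$ with $\sigma_k\in R^{-1}$. The equation $\sum e_kQ\sigma_k=0$ forces $Q\sigma_k=0$ for each $k$.

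Choose $\tilde e_k\in IR^{-1}$ with $Q\tilde e_k=e_k$. Then $c=\sum\tilde e_k\sigma_k$ satisfies $Qc=\mathsf b\alpha$, as required. ∎

**Theorem 5.6.** *Theorem 4(2) holds.*

*Proof.* Apply the construction of §5.2 with $d=3$. Use the relations (5.1) for $k=6$, together with the relations $r_j(azb_1,\dots,azb_6)$. Let $H$ be the resulting trivial extension.

The substitution $y_i\mapsto azb_i$ defines a DG map $R\to\Pi$. We keep the names $c$ and $w$ for their images. On cyclic words not involving $\theta$ we have $Q=\overline Q$, so $c$ is a cyclic cocycle on $H$. It has no linear term. Therefore
$$\phi=\theta^*,\qquad \psi=\theta^*+c$$
are polynomial right 3-CY structures.

*The formal classes agree.* Adjoin to $R$ letters $\gamma_i$ with $Q\gamma_i=y_i$. The formal series of cyclic words that contain some $y_i$ or $\gamma_i$ form a complex, and $c$ belongs to it.

Let $\sigma$ be the derivation that sends $y_i$ to $\gamma_i$ and kills the other letters. Then $[Q,\sigma]$ counts the letters $y_i$ and $\gamma_i$, up to terms that raise length. So it is invertible on this complex, and $c$ is exact there.

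By Lemma 5.1 the map $R\to\widehat\Pi$ extends by $\gamma_i\mapsto\hat\gamma_i$. Hence $c$ is formally exact on $H$.

*The class $\kappa(\phi)$ vanishes.* The derivation $N$ that counts starred letters commutes with $Q$. Since $\phi$ has weight one, we may choose $\alpha_\phi$ and $w_\phi$ in Definition 3.1 of weight one. Then
$$w_\phi=\iota_N\mathrm dw_\phi=-Q\iota_N\alpha_\phi .$$

*The class $\kappa(\psi)$ does not vanish.* Setting $\theta$ and the starred letters to zero is an analytic DG map onto the convergent version of $\Pi$. It sends $\kappa(\psi)$ to $\kappa(c)=[w]$.

Take $\Lambda$ from Lemma 5.4, let $\eta_i$ be the class of $y_i$, and let $\rho$ kill the letters of degree $-1$. Then
$$\rho\big(r_j(azb_1,\dots,azb_6)\big)=r_j(\eta)\,e=0 .$$
Together with Lemma 5.2, this shows that $\tau$ vanishes on analytic coboundaries. However, $\tau(w)=w(\eta)\ne0$.

No analytic automorphism of $H$ can identify $\kappa(\psi)\neq0$ with $\kappa(\phi)=0$. By Theorem 3.3, the two cyclic analytic models are not isomorphic. ∎
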